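\documentclass[11pt]{amsart}
\usepackage{amssymb}
\usepackage[margin=1.1in]{geometry}

\newcommand{\C}{\mathbb C}
\newcommand{\Z}{\mathbb Z}
\newcommand{\fS}{\mathfrak S}
\newcommand{\cF}{\mathcal F}
\newcommand{\ba}{\mathbf a}
\newcommand{\bb}{\mathbf b}
\newcommand{\ol}{\overline}
\newcommand{\wt}{\widetilde}
\DeclareMathOperator{\Res}{Res}
\DeclareMathOperator{\Jac}{Jac}

\newtheorem{prop}{Proposition}[section]
\newtheorem{theorem}[prop]{Theorem}
\newtheorem{lemma}[prop]{Lemma}
\newtheorem{corollary}[prop]{Corollary}
\theoremstyle{definition}
\newtheorem{definition}[prop]{Definition}
\newtheorem{remark}[prop]{Remark}

\begin{document}
\title[Closed formulas for $K$-orbit closures]{Closed Chern class formulas for all $K$-orbit closures attached to split flagged vector bundles}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
For seven families of classical symmetric pairs $(G,K)$, Wyser determined the equivariant classes of the closed $K$-orbits on $G/B$. We give a closed formula for the class of every $K$-orbit closure in all seven families, valid in the $K$-equivariant Chow ring with integer coefficients. A polynomial recording the crossings of the indexing clan is applied, as a raising operator, to a determinant or to a product of determinants and Pfaffians. In type $D$ this is followed by an explicit inclusion--exclusion. We obtain Chern class formulas for all the associated degeneracy loci. We also write the class of a closed orbit as a single determinant for an arbitrary symmetric pair.
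\end{abstract}

\maketitle

Let $G$ be a complex reductive group and $K$ the fixed subgroup of an involution. Like Schubert varieties, the $K$-orbit closures on $G/B$ are universal degeneracy loci, so a formula for the equivariant class of one of them is a Chern class formula. Wyser \cite{W} considered the seven families of classical pairs in which $K$ is the stabilizer of a splitting $V=V'\oplus V''$ of the defining representation (Table \ref{tab:pairs}). Here the orbits are indexed by \emph{clans}, which are partial matchings with signs on the unmatched points. The main theorem of \cite{W} gives the torus-equivariant classes, with complex coefficients, of the \emph{closed} orbits. All other classes are left to a recursion by divided differences, during which one sometimes divides by $2$.

In type $A$, Wyser and Yong \cite{WY14} obtained a well-defined family of polynomials from such a recursion. Brion's Schubert expansion \cite{Bri} of the non-equivariant classes has been made explicit in all classical types by Marberg \cite{Mar}, and an equivariant version for $GL_p\times GL_q$ is due to Chen, Fan, Xiong and Yao \cite{CFXY}. The work closest to ours concerns \emph{noncrossing} clans. In three of the families their orbit closures are Richardson varieties \cite{W13}. Marberg and Pawlowski \cite{MP} recently showed that in the other four they are cut out by one type $A$ Schubert variety, and they gave closed non-equivariant formulas for noncrossing clans in all seven.

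In this paper we treat arbitrary clans, equivariantly and over $\Z$. To a clan $\gamma$ we attach a sequence $a_1<\dots<a_d$ and a \emph{crossing polynomial} $P_\gamma=\sum_\mu p_\mu t^\mu$. This is an explicit sum over involution pipe dreams \cite{HMP22}. Its coefficients are nonnegative integers, and it equals $1$ for noncrossing clans. For the pairs $(SO_{2n+1},S(O\times O))$ and $(Sp_{2n},Sp\times Sp)$, the main result, Theorem \ref{thm:main}, reads
\begin{equation}\label{eq:intro}
[Y_\gamma]=\sum_\mu p_\mu\det\bigl(c_{\lambda_i+\mu_i+j-i}(V''-F_{a_i})\bigr)_{1\le i,j\le d},
\qquad \lambda_i=\dim V''+i-a_i,
\end{equation}
where $F_\bullet$ is the tautological flag. The other families use the same polynomials with other kernels. In type $D$ the corresponding expression is the class of a union of orbit closures indexed by a Boolean lattice, and we invert this relation. The integral formulas contain $2$-torsion terms that complex coefficients do not detect.

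We also extend the theorem of \cite{W} on closed orbits to all symmetric pairs (Theorem \ref{thm:closed}). We do not obtain closed formulas for the non-closed orbits of exceptional pairs. Nor is \eqref{eq:intro} cancellation-free, since $\lambda+\mu$ need not be a partition.

Section 1 fixes conventions and recalls what we need about clans and involution Schubert polynomials. Section 2 states and proves the formulas, and compares them with the tables of \cite{W}. Section 3 translates them to degeneracy loci.

\section{Preliminaries}

\subsection{Notation}
We work over $\C$ and write $[n]=\{1,\dots,n\}$. Equivariant Chow rings $A_K^*$ have integer coefficients \cite{EG}. An identity there implies the same identity in integral equivariant cohomology, for $K$ or for its maximal torus.

For a bundle $E$ of rank $e$, put $\chi_E(t)=\sum_i c_i(E)t^{e-i}$. Put $\Delta(t_1,\dots,t_d)=\prod_{i<j}(t_j-t_i)$. The symbol $\Res$ extracts the coefficient of $t_1^{-1}\cdots t_d^{-1}$. Here the inverse of a monic polynomial in $t_i$ alone is expanded in powers of $t_i^{-1}$, and $1/(t_j+t_i)$ is expanded in powers of $t_i/t_j$ for $i<j$. If variables $u_j$ are present, $\Res$ applies to them in the same way. The push-forward of $f(c_1(\mathcal O(1)))$ from the bundle $\mathbb P(E)$ of lines is $\Res f(t)/\chi_E(t)$.

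\subsection{The seven cases}
We number the cases as in \cite{W}. Cases (5) and (7) differ only in the parity of $\dim V'$.

\begin{table}[ht]
\centering\small
\begin{tabular}{|c|c|c|c|c|c|}
\hline
Case & $\dim V$ & $G$ & $V',V''$ & $K$ & Clans\\ \hline
(1) & $n$ & $GL(V)$ & arbitrary & $GL\times GL$ & all\\
(2) & $2n+1$ & $SO(V)$ & perpendicular & $S(O\times O)$ & symmetric\\
(3) & $2n$ & $Sp(V)$ & perpendicular & $Sp\times Sp$ & strict symmetric\\
(4) & $2n$ & $Sp(V)$ & isotropic & $GL_n$ & skew-symmetric\\
(5), (7) & $2n$ & $O(V)$ & perpendicular & $O\times O$ & symmetric\\
(6) & $2n$ & $O(V)$ & isotropic & $GL_n$ & strict skew-symmetric\\ \hline
\end{tabular}
\smallskip
\caption{The symmetric pairs}\label{tab:pairs}
\end{table}

Set $N=2n+1$ in case (2) and $N=2n$ in all other cases, including (1). Write $\bar k=N+1-k$. Let $X=G/B$ be the variety of complete flags $F_\bullet$ in $V$, with $F_k^\perp=F_{N-k}$ if $V$ carries a form.

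In type $D$ we have taken $G=O(V)$, so $X$ has two components. In cases (5) and (7) they are exchanged by $K$, so the orbits and the equivariant Chow ring are those of $S(O\times O)$ on one component. In case (6) we treat both components at once.

For $k\le n$ put $x_k=-c_1(F_k/F_{k-1})$ and $x_{\bar k}=-x_k$. In case (2) put $x_{n+1}=0$. For $k\le N$ let
\[ \chi_k(t)=(t-x_1)\cdots(t-x_k). \]
This is $\chi_{F_k}(t)$ whenever $F_k$ is defined.

\subsection{Clans}
Let $\theta$ act by $1$ on $V'$ and by $-1$ on $V''$. Every flag in $X$ has an adapted basis $v_1,v_2,\dots$ such that $\theta v_k\in\C v_{\gamma(k)}$ for an involution $\gamma$, and such that $v_k\perp v_l$ for $l\neq\bar k$ if there is a form. Marking each fixed point of $\gamma$ with the sign of its eigenvalue gives the \emph{clan} of the flag, also denoted $\gamma$.

Outside case (1) we have $\gamma(\bar k)=\ol{\gamma(k)}$. In case (1) we use this rule to extend $\gamma$ to an involution of $[N]$. A clan is \emph{symmetric} or \emph{skew-symmetric} if the signs at $k$ and $\bar k$ are always equal or always opposite. It is \emph{strict} if $\gamma(k)\ne\bar k$ for all $k$.

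The flags with a given clan form one $K$-orbit, whose closure we call $Y_\gamma$. The clans that occur are those of Table \ref{tab:pairs} whose signs add up to $\dim V'-\dim V''$. See \cite{MO} and \cite[\S1.3]{W}.

The $2$-cycles $(i<j)$ of $\gamma$ are its \emph{arcs}, with left end $i$ and right end $j$. In examples the two ends are marked by equal digits. Arcs $(i,j)$ and $(k,l)$ \emph{cross} if $i<k<j<l$. A position $k\le n$ is \emph{outer} if $\gamma(k)>n$. On the orbit of $\gamma$,
\begin{equation}\label{eq:ranks}
\begin{aligned}
\dim(F_k\cap V')&=\#\{i\le k: i\text{ is a $+$ or a right end}\},\\
\dim(F_k\cap V'')&=\#\{i\le k: i\text{ is a $-$ or a right end}\},\\
\dim(F_k\cap\theta F_l)&=\#\{i\le k:\gamma(i)\le l\}.
\end{aligned}
\end{equation}

\subsection{Weak order and divided differences}\label{sec:weak}
Let $s_k=(k,k+1)(\ol{k+1},\bar k)$ for $k<n$, and let $s_n=(n,\bar n)$. The index $k=n$ is omitted in case (1). Let $\pi_k$ be the map forgetting $F_k$ and $F_k^\perp$, and put $\partial_k=\pi_k^*\pi_{k*}$.

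The operator $\partial_k$ is linear over classes pulled back by $\pi_k$, which we call \emph{constants}. On polynomials in $x$ it is $(1-s_k)/(x_k-x_{k+1})$ for $k<n$. For $k=n$ it is $(1-s_n)/x_n$ in type $B$ and $(1-s_n)/2x_n$ in type $C$. In type $D$ the map $\pi_n$ is a double cover, and $\partial_n=1+s_n$.

Call $k$ an \emph{ascent} of $\gamma$ if $\gamma(k)<\gamma(s_k(k))$, and a \emph{descent} otherwise. Call it \emph{complex} if $s_k$ does not commute with the involution $\gamma$. Let $s_k\times\gamma$ be the clan obtained by permuting positions by $s_k$. Unless $k=n$ in type $D$, we have (\cite{RS}, \cite[\S\S1.4--1.5]{W})
\begin{equation}\label{eq:weak}
\partial_k[Y_\gamma]=[Y_{s_k\times\gamma}]\ \text{ for a complex ascent},\qquad
\partial_k[Y_\gamma]=0\ \text{ for a descent}.
\end{equation}
In type $D$, exchanging $v_n$ and $v_{n+1}$ shows that $\partial_n[Y_\gamma]=[Y_\gamma]+[Y_{s_n\times\gamma}]$.

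Conjugation by a complex descent shortens an involution. An involution of a Weyl group that commutes with all its descents is the longest element of the parabolic subgroup they generate \cite[\S3]{Spr}. Hence a clan without complex descents reverses consecutive blocks of positions, and is noncrossing.

\subsection{Involution Schubert polynomials}\label{sec:inv}
We call (3) and (6) the \emph{alternating cases}. In these cases, the matrices below are alternating, the involutions $z$ have no fixed points, a \emph{cell} is a pair $(i,j)$ with $i>j$, and $1_m=(1,2)(3,4)\cdots(m-1,m)$. In the other cases, matrices are symmetric, a cell is a pair with $i\ge j$, and $1_m$ is the identity of $S_m$.

Lower triangular matrices act on $d\times d$ matrices by $M\mapsto bMb^{T}$. Give the $(i,j)$ entry the weight $t_i+t_j$. For an involution $z\in S_d$, let $\fS_z\in\Z[t_1,\dots,t_d]$ be the equivariant class of the orbit closure of the (signed) permutation matrix of $z$. These polynomials were introduced by Wyser and Yong \cite{WY17}. By \cite[\S1]{HMP22},
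\begin{equation}\label{eq:pipe}
\fS_z=2^{\kappa}\sum_D\prod_{(i,j)\in D}2^{-\delta_{ij}}(t_i+t_j).
\end{equation}
Here $D$ runs over the involution pipe dreams of $z$, and $\kappa$ is the number of $2$-cycles of $z$. In the alternating cases one uses fixed-point-free involution pipe dreams and $\kappa=0$.

Write $\partial_i^t$ for the divided difference in $t_i,t_{i+1}$. We use the following properties \cite{WY17,HMP18,HMP22}.
\begin{itemize}
\item[(S1)] The degree of $\fS_z$ is the number of cells $(i,j)$ with $z(i)>j$ and $z(j)>i$.
\item[(S2)] If $z(i)>z(i+1)$ and $z(i)\ne i+1$, then $\partial_i^t\fS_z=\fS_{z'}$, where $z'$ is $z$ conjugated by $(i,i+1)$. If $z(i)<z(i+1)$, or if $z(i)=i+1$ in an alternating case, then $\partial_i^t\fS_z=0$.
\item[(S3)] $\fS_z$ does not involve $t_d$, and $\fS_{z\times1_m}=\fS_z$.
\end{itemize}

Let $z^*$ denote the conjugate of $z$ by the longest permutation. For an involution $w\in S_m$ we have
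\begin{equation}\label{eq:dual}
\fS_{1_m\times w^*}(t_1,\dots,t_m,-t_m,\dots,-t_1)=\fS_w(t_1,\dots,t_m).
\end{equation}
Indeed, let $J$ be the antidiagonal permutation matrix of size $2m$. On invertible matrices, $M\mapsto JM^{-1}J$ carries the orbit of $w\times1_m$ to that of $1_m\times w^*$. It commutes with the subtorus $t_{2m+1-i}=-t_i$, and it fixes the (signed) antidiagonal matrix, which is a fixed point of that subtorus. Restrict both classes to this point and use (S3).

\section{Formulas for the Equivariant Classes of All Orbit Closures}

\subsection{Background: two push-forward formulas}
Fixing the flag and moving the splitting identifies $A_K^*(X)$ with $A_B^*(G/K)$. In cases (2), (3), (5), (7), the space $G/K$ is the open set of nondegenerate subspaces $V'$ in a Grassmannian. In cases (4) and (6) it is open in the product of two varieties of maximal isotropic subspaces.

For a maximal isotropic subspace $U$, define
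\begin{align*}
\Pi_U(t)&=\prod_j\Bigl(\chi_{U^*}(t_j)\prod_{i<j}\frac{t_j-t_i}{t_j+t_i}\Bigr)&&\text{in case (4)},\\
\Pi_U(t)&=\prod_j\frac1{2t_j}\Bigl(\chi_{U^*}(t_j)\prod_{i<j}\frac{t_j-t_i}{t_j+t_i}+(-1)^{j+\dim(U\cap F_n)}\chi_n(t_j)\Bigr)&&\text{in case (6)}.
\end{align*}
The parity of $\dim(U\cap F_n)$ is locally constant. The Chow rings in case (6) are torsion-free, so the divisions by $2$ are unambiguous.

The following formulas are those of Kempf and Laksov \cite{KL} and of Kazarian \cite{Kaz}, in residue form; see also \cite{AF}.

\begin{prop}\label{prop:gysin}
Let $F_\bullet$ be a complete flag in a vector space $E$, and let $a_1<\dots<a_d$. Consider the variety of chains $U_1\subset\dots\subset U_d\subseteq U$ with $\dim U_i=i$ and $U_i\subseteq F_{a_i}$. Put $t_i=-c_1(U_i/U_{i-1})$. Under the projection to $U$, a polynomial $f(t)$ has the following equivariant push-forward.
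\begin{itemize}
\item[(a)] If $U$ ranges over $Gr(d,E)$, it is $\Res f(t)\Delta(t)\prod_i\chi_{E/U}(t_i)/\chi_{F_{a_i}}(t_i)$. For $f=1$ this is the class of the Schubert variety $\{\dim(U\cap F_{a_i})\ge i\text{ for all }i\}$.
\item[(b)] If $E=V$ in case (4) or (6), $a_d\le n$, and $U$ ranges over all maximal isotropic subspaces, it is $\Res f(t)\Pi_U(t)/\prod_i\chi_{a_i}(t_i)$.
\end{itemize}
\end{prop}

\begin{proof}
Given $U_{j-1}$, the space $U_j$ is a point of $\mathbb P(F_{a_j}/U_{j-1})$. This bundle contributes the factor $\prod_{i<j}(t_j-t_i)/\chi_{F_{a_j}}(t_j)$. The condition $U_j\subseteq U$ has class $\chi_{E/U}(t_j)$ in (a), and $\chi_{(U/U_{j-1})^*}(t_j)$ in case (4). In case (6) it has class
\[ \frac1{2t_j}\Bigl(\chi_{(U/U_{j-1})^*}(t_j)+(-1)^{j+\dim(U\cap F_n)}\chi_{F_n/U_{j-1}}(t_j)\Bigr). \]
To check this, restrict to torus-fixed points. The constant terms of the two polynomials cancel, and the second polynomial restricts to $0$. The first, divided by $2t_j$, restricts to the Euler class of the normal space $(U_j/U_{j-1})^*\otimes(U/U_j)^*$ if $U_j\subseteq U$, and to $0$ otherwise.

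Now push forward for $j=d,\dots,1$. In (a) the projection is birational onto the Schubert variety.
\end{proof}

\subsection{Statement of the main result}

\begin{definition}
Let $I(\gamma)=\{a_1<\dots<a_d\}\subseteq[N]$ consist of the right ends of $\gamma$, together with the fixed points $k$ for which position $\min(k,\bar k)$ carries a $+$. The map $k\mapsto\ol{\gamma(k)}$ preserves $I(\gamma)$, so
\[ a_{z(i)}=\ol{\gamma(a_i)} \]
defines an involution $z\in S_d$. It has no fixed points in the alternating cases. For a weakly increasing sequence $\bb$, let $\Lambda_\bb$ be the product of $t_i+t_j$ over the cells with $b_i+b_j\le N$. The \textbf{crossing polynomial} of $\gamma$ is
\[ P_\gamma=\fS_z/\Lambda_\ba. \]
\end{definition}

Since $a_i+a_{z(i)}>N$, the orbit of $z$ lies in the linear space of matrices that vanish wherever $a_i+a_j\le N$. The class of its closure in that space is $P_\gamma$, which is therefore a polynomial. It is obtained from \eqref{eq:pipe} by erasing the cells with $a_i+a_j\le N$, which every pipe dream contains. By (S1), its degree is the number of cells with
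\begin{equation}\label{eq:cross}
\gamma(a_i)<\bar a_j<a_i<\gamma(\bar a_j).
\end{equation}
Each such cell gives a crossing. So $P_\gamma=1$ if $\gamma$ is noncrossing.

\begin{definition}
In cases (1), (4), (6), let $p$ and $q$ be the dimensions of $F_n\cap V'$ and $F_n\cap V''$ on the orbit of $\gamma$. Then $m=n-p-q$ is the number of outer positions, $d=2p+m$, and $a_i\le n$ exactly for $i\le p$. Put $t'=(t_1,\dots,t_p)$ and $t''=(t_{p+1},\dots,t_d)$. Form $z^+$ from $z$ by inserting, after the first $p$ letters, $m$ new letters on which it acts as $1_m$. Set
\[ P^+_\gamma=\frac{\fS_{z^+}(t',\zeta_1,\dots,\zeta_m,t'')}{\Lambda_\ba\prod_{i\le p,\,j\le m}(t_i+\zeta_j)}. \]
\end{definition}

This is the crossing polynomial of the clan obtained by inserting the clan of a dense orbit of rank $m$ at the center of $\gamma$. It is symmetric in $\zeta$ by (S2). In case (1) we have $m=0$ and $P_\gamma^+=P_\gamma$.

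\begin{definition}
Put
\[ \Phi_\gamma=\Res\frac{\Theta_\gamma}{\chi_{a_1}(t_1)\cdots\chi_{a_d}(t_d)}, \]
with $\Theta_\gamma$ as in Table \ref{tab:formulas}. In cases (4) and (6) there are additional variables $u=(u_1,\dots,u_q)$. There, for $1\le l\le m$, the elementary symmetric polynomial $e_l(\zeta)$ is replaced by the degree $l$ part of
\[ \frac{\prod_{k\le n}(1+x_k)}{\prod_{i\le p}(1+t_i)\prod_{j\le q}(1+u_j)}. \]
\end{definition}

\begin{table}[ht]
\centering
\renewcommand{\arraystretch}{2.3}
\begin{tabular}{|c|l|}
\hline
Case & $\Theta_\gamma$\\ \hline
(1) & $\displaystyle P_\gamma\,\Delta(t')\Delta(t'')\prod_{i\le p}\chi_{V''}(t_i)\prod_{i>p}\chi_n(t_i)\chi_{(V'')^*}(t_i)$\\[6pt] \hline
(2), (3), (5), (7) & $\displaystyle P_\gamma\,\Delta(t)\prod_i\chi_{V''}(t_i)$\\[6pt] \hline
(4), (6) & $\displaystyle P^+_\gamma\,\frac{\Pi_{V'}(t')\,\Pi_{V''}(u)\,\Delta(t'')}{\prod_j\chi_{n-q+j}(u_j)}\prod_{i>p}\Bigl(\chi_n(t_i)\prod_j(t_i+u_j)\Bigr)$\\[6pt] \hline
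\end{tabular}
\smallskip
\caption{The numerators in Theorem \ref{thm:main}}\label{tab:formulas}
\end{table}

\begin{definition}
In type $D$, define an involution $\varpi$ of $[n]$ by $\varpi(k)=\min(\gamma(k),\ol{\gamma(k)})$. A $2$-cycle $\{j<i\}$ of $\varpi$ is \textbf{free} if $\varpi(l)<j$ for all $i<l\le n$. Let $\cF(\gamma)$ be the set of free $2$-cycles whose positions are outer. For $C\subseteq\cF(\gamma)$, obtain $\gamma^C$ by replacing the arcs $(j,\bar\imath),(i,\bar\jmath)$ with $(j,i),(\bar\imath,\bar\jmath)$ for every $\{j<i\}\in C$. In types $A$, $B$, $C$, put $\cF(\gamma)=\emptyset$.
\end{definition}

\begin{theorem}\label{thm:main}
For every clan $\gamma$, the following holds in $A_K^*(X)$:
\[
[Y_\gamma]=
\begin{cases}
\Phi_\gamma&\text{in cases (1)--(4)},\\[4pt]
\displaystyle\sum_{C\subseteq\cF(\gamma)}(-1)^{|C|}\,\Phi_{\gamma^C}&\text{in cases (5)--(7)}.
\end{cases}
\]
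\end{theorem}

Since $\Delta(t)=\det(t_i^{j-1})$, the second row of Table \ref{tab:formulas} gives the right side of \eqref{eq:intro}. Likewise, each monomial contributes a product of two determinants in case (1), and a product of two Pfaffians and a determinant in case (4). In case (6), $\Phi_\gamma$ is an integer polynomial in the $x_k$ and the classes $\frac12c_i(V'-F_n)$, $\frac12c_i(V''-F_n)$ with $i>0$. These classes are integral, by Proposition \ref{prop:gysin}(b) with $d=1$ and $a_1=n$.

\subsection{Proof of the main result}
Put
\[ Z_\gamma=\sum_{C\subseteq\cF(\gamma)}[Y_{\gamma^C}]. \]
Passing from $\gamma$ to $\gamma^C$ does not change $\varpi$, so $\cF(\gamma^C)=\cF(\gamma)\setminus C$. By inclusion--exclusion, the theorem is equivalent to the identity $\Phi_\gamma=Z_\gamma$ for all $\gamma$. We show that both sides behave in the same way under complex ascents, and then compare them on the clans where this recursion starts. Complex ascents involve no division by $2$.

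\begin{lemma}\label{lem:Z}
If $k$ is a complex ascent of $\gamma$, then $\partial_kZ_\gamma=Z_{s_k\times\gamma}$.
\end{lemma}

\begin{proof}
By \eqref{eq:weak} we may assume that we are in type $D$. Put $\gamma'=s_k\times\gamma$.

If $k=n$, then $\gamma(n)<n$. The cycle $\{\gamma(n),n\}$ is free and not outer, and the only effect of $s_n$ is to make it outer. So $\cF(\gamma')$ is $\cF(\gamma)$ with this cycle added. The claim follows from $\partial_n[Y_\tau]=[Y_\tau]+[Y_{s_n\times\tau}]$.

Let $k<n$. As $k$ is complex, $\varpi$ does not exchange $k$ and $k+1$. If it fixes both, then $s_k$ changes neither $\varpi$ nor the arcs involved in $\cF(\gamma)$, and \eqref{eq:weak} applies termwise. Otherwise $(k,k+1)$ does not commute with $\varpi$, so $k$ is complex for every $\gamma^C$.

A $2$-cycle is free exactly when its points are maximal in $\{(l,\varpi(l))\}$ for the product order. Conjugation by $(k,k+1)$ changes only the order relation between $(k,\varpi(k))$ and $(k+1,\varpi(k+1))$, and that between their transposes. We use this conjugation to identify the cycles for $\gamma$ with those for $\gamma'$.

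Suppose $\varpi(k)<\varpi(k+1)$. For a clan with this $\varpi$, the index $k$ is an ascent exactly when $k$ is not outer. So it is an ascent of every $\gamma^C$. Only the cycle through $k$ can become free, and it is not outer. Hence $\cF(\gamma')=\cF(\gamma)$.

Suppose $\varpi(k)>\varpi(k+1)$. Now $k$ is an ascent exactly when $k+1$ is outer. So it is an ascent of $\gamma^C$ exactly when $C$ omits the cycle through $k+1$. That cycle is not free for $\gamma'$, and the others keep their status. Hence $\cF(\gamma')$ is $\cF(\gamma)$ without that cycle.

In both situations \eqref{eq:weak} gives the claim.
\end{proof}

The \emph{blocks} of $s_k$ are the intervals $[k,k+1]$ and $[\ol{k+1},\bar k]$ if $k<n$, and the interval $[n,\bar n]$ if $k=n$.

\begin{lemma}\label{lem:res}
Let $k$ be a complex ascent of $\gamma$, with $k<n$ in cases (1), (4), (6). Let $\gamma'=s_k\times\gamma$, with sequence $\ba'$. Let $\Omega$ be a polynomial in $t$ whose coefficients are constants for $\partial_k$. Whenever $a_i$ and $a_{i+1}$ lie in one block, assume that $\Omega$ is $t_{i+1}-t_i$ times a polynomial symmetric in $t_i,t_{i+1}$. Then
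\[ \partial_k\Res\frac{P_\gamma\,\Omega}{\prod_i\chi_{a_i}(t_i)}=\Res\frac{P_{\gamma'}\,\Omega}{\prod_i\chi_{a'_i}(t_i)}. \]
In cases (4) and (6) the same holds for $P^+$, if the $e_l(\zeta)$ are constants.
\end{lemma}

\begin{proof}
Write $I=I(\gamma)$. We first claim that $I$ meets each block in an initial segment, that it meets some block, and that at most one block contains two elements of $I$.

For $k=n$ we have $\gamma(n)<n$, so $n\in I$ and $\bar n\notin I$, and the claim is clear. For $k<n$, the involution $\gamma$ is increasing on each block and fixes neither block pointwise. If a block $\{c-1,c\}$ met $I$ only in $c$, then $c-1\le\gamma(c-1)<\gamma(c)\le c$, which is impossible. Also, when $l$ is an end of an arc, exactly one of $l,\bar l$ lies in $I$. So the two blocks cannot both be disjoint from $I$, or both be contained in $I$. This proves the claim.

For a weakly increasing sequence $\mathbf c$ and a polynomial $f$ divisible by $\Lambda_{\mathbf c}$, put
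\[ J_{\mathbf c}(f)=\Res\frac{(f/\Lambda_{\mathbf c})\,\Omega}{\prod_i\chi_{c_i}(t_i)}. \]
Let $\bb$ be obtained from $\ba$ by raising each entry that lies in a block to the top of that block.

\emph{Step 1: $\partial_kJ_\ba(f)=J_\bb(f)$.} The polynomials $\chi_{b_i}$ are $s_k$-invariant. So it suffices to show that $h=\prod_i\chi_{b_i}(t_i)/\chi_{a_i}(t_i)$ satisfies $\partial_kh=\Lambda_\ba/\Lambda_\bb$. All possibilities are listed below. There $a_i=k$ and $a_j=\ol{k+1}$, when these values occur in $\ba$.
\[
\begin{array}{l|l|l}
&h&\partial_kh=\Lambda_\ba/\Lambda_\bb\\ \hline
k<n,\ I\text{ meets one block}&t_i-x_{k+1}\ \text{ or }\ t_j+x_k&1\\
k<n,\ I\text{ meets both blocks}&(t_i-x_{k+1})(t_j+x_k)&t_i+t_j\\
k=n,\text{ case (3)}&t_i+x_n&1\\
k=n,\text{ cases (5), (7)}&t_i+x_n&2t_i\\
k=n,\text{ case (2)},\ n+1\notin I&t_i(t_i+x_n)&2t_i\\
k=n,\text{ case (2)},\ n+1\in I&t_i(t_i+x_n)(t_{i+1}+x_n)&2t_i(t_i+t_{i+1})
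\end{array}
\]

\emph{Step 2: $J_\bb(\fS_z)=J_{\ba'}(\fS_{z'})$,} where $z'$ is the involution attached to $\gamma'$. We have $I(\gamma')=s_k(I)$. If no block contains two elements of $I$, then $\ba'=\bb$ and $z'=z$, and there is nothing to prove.

Otherwise $b_i=b_{i+1}=c$ for a single $i$, and $\ba'$ is $\bb$ with $b_i$ lowered to $c-1$. The permutation $s_k$ reverses the order of $a_i,a_{i+1}$ and of no other pair in $I$. So $z'$ is $z$ conjugated by $(i,i+1)$. Since $\gamma(a_i)<\gamma(a_{i+1})$, we have $z(i)>z(i+1)$. Since $k$ is complex, $z(i)\neq i+1$. Thus $\fS_{z'}=\partial_i^t\fS_z$ by (S2).

Moreover $\Lambda_{\ba'}=\Lambda_\bb$. This is because $\bar c\notin I(\gamma')$, and $2c-2\le N<2c$ does not hold. This product is symmetric in $t_i,t_{i+1}$. By the hypothesis on $\Omega$, the functional $J_\bb$ therefore vanishes on polynomials symmetric in $t_i,t_{i+1}$. One such polynomial is $f-(t_i-x_c)\partial_i^tf$. Hence
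\[ J_\bb(f)=J_\bb\bigl((t_i-x_c)\partial_i^tf\bigr)=J_{\ba'}(\partial_i^tf). \]
Taking $f=\fS_z$ finishes Step 2.

For $P^+$, take $f=\fS_{z^+}/\prod_{l\le p,\,j}(t_l+\zeta_j)$. Since $k<n$, the index $i$ of Step 2 differs from $p$. So $t_i,t_{i+1}$ are adjacent arguments of $\fS_{z^+}$, and the denominator is symmetric in them. The same argument applies.
\end{proof}

In cases (4) and (6), the next lemma replaces the recursion at $k=n$.

\begin{lemma}\label{lem:outer}
In case (4) or (6), let $\epsilon$ be a clan for which every $k\le n$ is outer. Define the involution $w\in S_n$ by $w(k)=\ol{\epsilon(k)}$. Then $Z_\epsilon=\fS_w(x_1,\dots,x_n)$.
\end{lemma}

\begin{proof}
Let $X^\circ$ be the open set where $F_n\cap V''=0$. There $F_n$ is the graph of a form on $V'$, which is symmetric in case (4) and alternating in case (6). So $X^\circ$ is the bundle of such forms over the flag variety of $V'$, and $A_K^*(X^\circ)=\Z[x_1,\dots,x_n]$. Up to a scalar the form is $\langle\,\cdot\,,\theta\,\cdot\,\rangle$ on $F_n\cong V'$, and on the orbit of $\epsilon$ its matrix lies in the orbit of $w$. For $C\ne\emptyset$, the variety $Y_{\epsilon^C}$ misses $X^\circ$. Hence
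\[ D_\epsilon=Z_\epsilon-\fS_w(x) \]
vanishes on $X^\circ$. We show that $D_\epsilon=0$ by induction on $\deg\fS_w$.

For $k<n$ we claim that $\partial_kZ_\epsilon=cZ_{\epsilon'}$, for an integer $c$ and a clan $\epsilon'$ of the same kind. In case (4) this holds because $\pi_k$ is a $\mathbb P^1$-bundle that does not move $F_n$. In case (6), Lemma \ref{lem:Z} covers complex ascents. It also covers complex descents, because $\partial_k^2=0$.

The remaining possibility in case (6) is $\epsilon(k)=\ol{k+1}$. Then each $\epsilon^C$ has either the arc $(k,k+1)$ or the arc $(k,\ol{k+1})$. In the first event $k$ is a descent. In the second, the group $SL_2$ acting on $\langle v_k,v_{k+1}\rangle$, and dually on $\langle v_{\ol{k+1}},v_{\bar k}\rangle$, commutes with $\theta$. The orbit is then a union of fibers of $\pi_k$. In both events $\partial_k[Y_{\epsilon^C}]=0$, which proves the claim.

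Restricting the claim to $X^\circ$ gives $\partial_k\fS_w=c\,\fS_{w'}$, where $w'$ corresponds to $\epsilon'$. So $\partial_kD_\epsilon=cD_{\epsilon'}=0$ by induction.

Next, $\fS_w$ does not involve $x_n$. In case (4), $n$ is a descent of $\epsilon$, so $\partial_nD_\epsilon=0$. In case (6), the cycle through $n$ lies in $\cF(\epsilon)$, so $D_\epsilon$ is invariant under the deck transformation of $\pi_n$.

Thus, for every $k\le n$, the class $D_\epsilon$ has equal restrictions at any two torus-fixed points in one fiber of $\pi_k$. So it has the same restriction at all fixed points. As $X^\circ$ contains a fixed point, all these restrictions vanish. Since $K=GL_n$, restriction to the fixed points is injective over $\Z$, and $D_\epsilon=0$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:main} in cases (2), (3), (5), (7)]
By Lemmas \ref{lem:Z} and \ref{lem:res} and Section \ref{sec:weak}, it suffices to prove $\Phi_\gamma=Z_\gamma$ for noncrossing $\gamma$. Then $\cF(\gamma)=\emptyset$ and $P_\gamma=1$. By Proposition \ref{prop:gysin}(a), $\Phi_\gamma$ is the class of the closure in $G/K$ of the set of $V'$ for which $\dim(V'\cap F_k)$ jumps exactly at $I(\gamma)$. It remains to see that the orbit of $\gamma$ is dense in this set (compare \cite[\S4.2]{MP}).

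The set is open in a Schubert cell, hence irreducible. By \eqref{eq:ranks} it is the union of the orbits $\tau$ with $I(\tau)=I(\gamma)$. These symmetric clans all have the same signs, left ends and right ends.

For $k\le l$, consider the number of arcs $(i,j)$ of $\tau$ with $i\le k$ and $j>l$. It is at most the minimum, over $k\le r\le l$, of the number of left ends minus the number of right ends in $[r]$. Equality holds for the noncrossing clan. So $\gamma$ minimizes all the numbers $\dim(F_k\cap\theta F_l)$. These numbers are upper semicontinuous and determine the involution. Hence the orbit of $\gamma$ is the dense one.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:main} in cases (1), (4), (6)]
Fix $p$ and $q$, and write $L=F_n$. Let $\wt X$ be the variety of triples $(F_\bullet,L',L'')$, where $L'\subseteq L\cap V'$ and $L''\subseteq L\cap V''$ have dimensions $p$ and $q$. Let $\rho:\wt X\to X$ be the projection, and put $R=L'\oplus L''$. In case (1), $\wt X=X$.

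The variety of triples $(L,L',L'')$ is smooth, as one sees by choosing $L',L''$ first. Over it, $\wt X$ is the complete flag bundle of $L$. So the $\partial_k$ with $k<n$ act on $A_K^*(\wt X)$ and commute with $\rho_*$, and the Chern classes of $L,L',L''$ are constants.

Pairs of subspaces with zero intersection form an open $GL(L)$-orbit in $Gr(p,L)\times Gr(q,L)$. By flat base change, Proposition \ref{prop:gysin}(a) may therefore be applied on $\wt X$ to $L'$ and to $L''$ (or its annihilator) simultaneously.

With $\zeta$ the Chern roots of $(L/R)^*$, define
\[ \xi_\gamma=\Res\frac{P_\gamma^+\,\Omega}{\prod_i\chi_{a_i}(t_i)},\qquad
\Omega=\Delta(t')\Delta(t'')\prod_{i\le p}\chi_{L/L'}(t_i)\prod_{i>p}\chi_n(t_i)\chi_{(L'')^*}(t_i). \]

\emph{Step 1: $\rho_*\xi_\gamma=\Phi_\gamma$.} In case (1) this is the definition. In the other cases, consider the variety over $\wt X$ of complete flags $U'_\bullet$ in $L'$ and $U''_\bullet$ in $L''$, with $U'_i\subseteq F_{a_i}$ and $U''_j\subseteq F_{n-q+j}$. On it, let $t'$ and $u$ be the resulting Chern roots of $(L')^*$ and $(L'')^*$. Then the $e_l(\zeta)$ take the values used in the definition of $\Phi_\gamma$. Let $g$ be the residue, in the variables $t''$ only, of
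\[ P_\gamma^+\,\Delta(t'')\prod_{i>p}\frac{\chi_n(t_i)\prod_j(t_i+u_j)}{\chi_{a_i}(t_i)}. \]
It depends on $u$ only through $c(L'')$, and the conditions on $U''_\bullet$ impose nothing on $L''$. So Proposition \ref{prop:gysin}(a) shows that $g$ pushes forward to $\xi_\gamma$ on $\wt X$. Proposition \ref{prop:gysin}(b), applied to $V'$ and to $V''$, shows that $g$ pushes forward to $\Phi_\gamma$ on $X$.

\emph{Step 2: reduction.} By Step 1 and Lemmas \ref{lem:Z} and \ref{lem:res}, we may assume that $\gamma$ has no complex descent $k<n$. An outer position followed by a non-outer one in $[n]$ would give such a descent. So the outer positions are $p+q+1,\dots,n$.

By Section \ref{sec:weak}, the first $p+q$ positions form a clan $\delta$ consisting of signs and arcs $(k,k+1)$. The middle $2m$ positions form a clan $\epsilon$ as in Lemma \ref{lem:outer}, with involution $w\in S_m$.

\emph{Step 3: evaluation.} The involution $z^+$ pairs its first $p$ letters with its last $p$, and acts as $1_m\times w^*$ on the middle $2m$. Recall that $P_\gamma^+$ is the class of an orbit closure in a linear space of matrices. In that space, the first $p$ rows vanish outside the last $p$ columns. So the orbit of $z^+$ lies in the irreducible subset where the middle block belongs to the orbit of $1_m\times w^*$. The arcs of $\delta$ cross nothing, so the two sets have equal codimension by \eqref{eq:cross} and (S1). Therefore
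\[ P_\gamma^+=\fS_{1_m\times w^*}(\zeta,t_{p+1},\dots,t_{p+m}). \]

We have $a_{p+j}=n+j$ for $j\le m$. Because of the factor $\chi_n(t_{p+1})$, the residue in $t_{p+1}$ is evaluation at $x_{n+1}$. After that substitution, $\Delta(t'')$ leaves only the pole $x_{n+2}$ in $t_{p+2}$, and so on. Hence
\[ \xi_\gamma=\fS_{1_m\times w^*}(\zeta,-x_n,\dots,-x_{p+q+1})\cdot\xi^0, \]
where $\xi^0$ is the residue with $P_\gamma^+$ replaced by $1$.

Apply Proposition \ref{prop:gysin}(a) to $L'\subseteq L$, and to $(L/L'')^*\subseteq L^*$ with the dual flag. It shows that $\xi^0$ is the class of the locus where $\dim(F_k\cap L')$ and $\dim(F_k\cap L'')$ are at least the first two numbers in \eqref{eq:ranks}, for all $k\le n$. On this locus $R=F_{p+q}$, so we may take $\zeta=(x_{p+q+1},\dots,x_n)$. The map $\rho$ identifies the locus with the variety $X_\delta$ of flags for which $F_{p+q}$ is $\theta$-stable and $F_1\subset\dots\subset F_{p+q}$ lies in the orbit closure of $\delta$. By \eqref{eq:dual},
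\[ \Phi_\gamma=\fS_w(x_{p+q+1},\dots,x_n)\cdot[X_\delta]. \]

If $m=0$, then $X_\delta=Y_\gamma$ and we are done. Otherwise $X_\delta$ is the isotropic flag bundle of the split bundle $R^\perp/R$, over the smooth irreducible variety of these partial flags. Lemma \ref{lem:outer} in rank $m$ is a $GL_m$-equivariant identity, so it holds on this bundle. The subbundle with fiber $Y_{\epsilon^C}$ is $Y_{\gamma^C}$, and $\cF(\gamma)$ is identified with $\cF(\epsilon)$. Thus $\Phi_\gamma=Z_\gamma$.
\end{proof}

\subsection{Examples}
Multiplying the integrand by $t_i-x_{a_i}$ lowers $a_i$ by one in the denominator, which makes small cases quick to evaluate. The $y_j$ below are the equivariant parameters of \cite{W}, and the results agree with the tables in its appendix.

In case (1), take $\gamma=1212$. Then $\ba=(3,4,7,8)$, $z=4321$ and $P_\gamma=t_1+t_3$. So
\[ [Y_\gamma]=(x_1+x_2+x_3-y_3-y_4)+(y_3+y_4-x_2-x_3-x_4)=x_1-x_4. \]

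In case (2), take $\gamma=131{+}232$. Then $\ba=(3,4,6,7)$, $z=4231$ and $P_\gamma=t_1+t_3$. So
\[ [Y_\gamma]=(x_3-x_2)\Phi_{311+223}+\Phi_{1+-+-+1}+\Phi_{1-+++-1}. \]
Modulo torsion this is $x_1(x_1x_2+x_1x_3+x_2x_3+y_3^2)$.

In case (4), take $\gamma=1212$. Then $p=q=0$, $z^+=1243$ and $P_\gamma^+=2(\zeta_1+\zeta_2+t_1)$. The residue sets $t_1=-x_2$, so $[Y_\gamma]=2x_1$.

In case (5), take $\gamma=1{+}21{+}2$. Then $\ba=(2,4,5,6)$, $z=3412$, $P_\gamma=2t_2$ and $\cF(\gamma)=\{\{1,3\}\}$. So
\[ [Y_\gamma]=\Phi_\gamma-\Phi_{1+12+2}=\Phi_{1+12+2}-2x_3\Phi_{1+22+1}. \]
Modulo torsion this is $x_1x_2-x_1x_3-x_2x_3+y_3^2$.

\subsection{Closed orbits of arbitrary symmetric pairs}
Now let $G$ be any connected reductive group, and let $K$ be the identity component of the fixed group of an involution. Closed orbits of the full fixed group are disjoint unions of closed $K$-orbits.

Any closed $K$-orbit is $Q=KB/B$ for a suitable pair $T\subseteq B$ stable under the involution. The group $S=T\cap K$ is a maximal torus of $K$, and its Lie algebra $\mathfrak s$ contains regular elements of $\mathfrak t$. We have $W_K\subseteq W$, and the $S$-fixed points of $G/B$ and of $Q$ are indexed by $W$ and $W_K$. A polynomial $f(x,y)$ on $\mathfrak t\times\mathfrak s$ represents the class in $H_S^*(G/B;\C)$ whose restriction at $w$ is $f(w^{-1}y,y)$. See \cite[\S\S2.1--2.2]{W}.

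Let $f_1,\dots,f_n$ be basic invariants of $W$ on $\mathfrak t$. Let $g_1,\dots,g_l$ be basic invariants of $W_K$ on $\mathfrak s$, composed with a projection $\mathfrak t\to\mathfrak s$. Let $g_{l+1},\dots,g_n$ be a basis of the linear forms vanishing on $\mathfrak s$.

The Jacobian of a set of basic invariants is a nonzero multiple of the product of the positive roots. So we may scale so that $\Jac(f)$ and $\Jac(g)$ restrict on $\mathfrak s$ to the products of the tangent weights of $G/B$ and of $Q$ at $B$. Each $f_i|_{\mathfrak s}$ is a polynomial in $g_1,\dots,g_l$. Taking difference quotients, we can therefore write
\begin{equation}\label{eq:bez}
f_i(x)-f_i(y)=\sum_jm_{ij}(x,y)\bigl(g_j(x)-g_j(y)\bigr),\qquad x\in\mathfrak t,\ y\in\mathfrak s,
\end{equation}
with polynomials $m_{ij}$ that are $W_K$-invariant in $y$.

\begin{theorem}\label{thm:closed}
The class of $Q$ in $H_S^*(G/B;\C)$ is represented by $\det(m_{ij})$.
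\end{theorem}

\begin{proof}
Let $y\in\mathfrak s$ be generic, and put $x=w^{-1}y$. The left side of \eqref{eq:bez} vanishes. If $w\notin W_K$, then $x\notin W_Ky$, so $g(x)\ne g(y)$ and the determinant vanishes.

If $w\in W_K$, then $m_{ij}(x,y)=m_{ij}(x,x)$. Differentiating \eqref{eq:bez} in $x$ at a point of the diagonal shows that the determinant is $\Jac(f)(x)/\Jac(g)(x)$. This is the Euler class of the normal space of $Q$ at $w$. So the determinant and $[Q]$ have the same restrictions to all fixed points.
\end{proof}

Determinants of this kind are classical in the theory of complete intersections \cite{SS}. For the diagonal subgroup of $G\times G$, other formulas for this class are given in \cite{Gra}.

\section{Consequences for degeneracy loci}

Let $M$ be a smooth variety carrying a bundle $V=V'\oplus V''$ and a complete flag $F_\bullet$. Outside case (1), assume that $V$ has a nondegenerate form for which the flag is isotropic and the summands are as in Table \ref{tab:pairs}. In case (2), assume also a compatible trivialization of $\det V$.

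These data give a principal $K$-bundle $\mathcal P\to M$ and a section of $\mathcal P\times^KX\to M$. As in \cite[\S3]{W}, the degeneracy locus $D_\gamma$ is the preimage of $\mathcal P\times^KY_\gamma$ under this section.

\begin{corollary}
For every clan $\gamma$, the expression in Theorem \ref{thm:main}, evaluated on $M$, is the class of a cycle supported on $D_\gamma$. In particular, $D_\gamma$ is nonempty if this class is nonzero. If $D_\gamma$ is generically reduced and of pure codimension equal to that of $Y_\gamma$, the expression equals $[D_\gamma]$ in $A^*(M)$.
\end{corollary}

\begin{proof}
The section is a regular embedding. Apply its refined Gysin map to $[\mathcal P\times^KY_\gamma]$, and use \cite[\S6.2 and Proposition 7.1]{Ful}.
\end{proof}

\begin{remark}
The integral formulas cannot be read off from torus-equivariant ones. In case (2), the locus of $\gamma=12{+}{-}{+}21$ is the divisor where $F_3\to V''$ is singular. Theorem \ref{thm:main} gives its class as $x_1+x_2+x_3+c_1(V'')$. The last term has order $2$ in $A_K^*(X)$. It vanishes on restriction to a maximal torus, leaving the class $x_1+x_2+x_3$ found in \cite{W}.
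\end{remark}

\end{document}
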